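\documentclass[reqno,12pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Mas}{\operatorname{Mas}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
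\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Maslov and Morse indices: the degenerate case]{The Maslov and Morse indices for Schr\"odinger operators on $[0,1]$: the degenerate case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Howard and Sukhtayev expressed the Morse index of a matrix Schr\"odinger operator on $[0,1]$ through a Maslov index and two matrices, the second of which must be invertible. We remove this assumption, allow integrable potentials and all real self-adjoint boundary conditions, and correct the second matrix in the case of mixed conditions. For smooth potentials we find all the higher order terms and determine exactly which indices are compatible with a given Taylor jet. We also characterize the differential algebras of smooth potentials for which the Maslov term always stabilizes, and those for which the Taylor series always gives the answer.
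\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Our subject is the eigenvalue problem
\begin{equation}\label{evp}
Hy:=-y''+V(x)y=\lambda y,\qquad \gamma_1y\in\cD,\qquad \nu_1y+\Theta\gamma_1y\perp\cD,
\end{equation}
where
\[
\gamma_sy=(y(0),y(s)),\qquad \nu_sy=(-y'(0),y'(s)).
\]
Here $y(x)\in\R^n$, $V$ is a real symmetric matrix with entries in $L^1(0,1)$, $\cD$ is a subspace of $\R^{2n}$, and $\Theta$ is a symmetric operator on $\cD$. Every real self-adjoint boundary condition, separated or coupled, has this form \cite[Theorem 1.4.4]{BK}. For separated conditions, $\cD=\ker P_{D_0}\times\ker P_{D_1}$ and $\Theta=\diag(\Lambda_0,-\Lambda_1)$, where $P_{D_i}$ is the Dirichlet projection and $\Lambda_i$ the Robin matrix at $x=i$, extended by zero.

For a symmetric operator or form $A$ we write $A(z,z')=(Az,z')$ and $A[z]=A(z,z)$, and $\Mor(A)$ is the number of negative eigenvalues. Moving the right endpoint in \eqref{evp} to $s\in(0,1]$ gives an operator $H_s$ with discrete spectrum and quadratic form
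\[
h_s[y]=\int_0^s\big(|y'|^2+V[y]\big)\,dx+\Theta[\gamma_sy],\qquad
\dom h_s=\{y\in H^1(0,s):\gamma_sy\in\cD\}.
\]

Building on \cite{CJLS,DJ}, Howard and Sukhtayev \cite{HS} follow a Lagrangian subspace $\ell(s,\lambda)$ of solutions around the boundary of the rectangle $[s_0,1]\times[-\lambda_\infty,0]$ and count its intersections with a target $\ell_1$ given by the boundary conditions. The four sides, in order, are the bottom shelf $\Gamma_1$ (where $s=s_0$), the side $\Gamma_2$ (where $\lambda=0$), the top shelf $\Gamma_3$, and $\Gamma_4$. The number $\Mas(\ell,\ell_1;\Gamma_2)$, which depends on $s_0$, is their Principal Maslov Index. For separated conditions, continuous $V$ and small $s_0$, their Theorem 1.5 states that
\begin{equation}\label{HSformula}
\Mor(H)=-\Mas(\ell,\ell_1;\Gamma_2)+\Mor(B)+\Mor\big(Q(V(0)-\Lambda_0^2)Q\big),
\end{equation}
provided that the last matrix is invertible on $\ker B$. (We recall $B$ and $Q$ below, and we quote the arXiv version throughout.) The last two terms come from the bottom shelf. Remark 1.6 of \cite{HS} anticipates further terms in the degenerate case, without giving them.

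There are index formulas that need no non-degeneracy. Duistermaat \cite{D} and Hu, Wu and Yang \cite{HWY} treat all self-adjoint conditions by starting the path at $s=0$, or by comparing with the Dirichlet problem through a triple index; see also \cite{BCLS,HJK}. In these formulas the behavior for small $s$ remains inside a Maslov index or a fundamental matrix. For analytic paths, the local Maslov index at a degenerate crossing is given by the partial signatures of Giamb\`o, Piccione and Portaluri \cite{GPP}; see \cite{BJP,CM} for related higher order crossing forms. The spectrum of $H_s$ as $s\to0$ was classified for $V=0$ by Berkolaiko and Colin de Verdi\`ere \cite{BC}. Our aim is to determine the bottom shelf from $V$, and to decide when this can be done.

\begin{definition}\label{defF}
Set $\cC=\{c\in\R^n:(c,c)\in\cD\}$ and $\cP=\{b-a:(a,b)\in\cD\}$. Let $B$ be the symmetric operator on $\cC$ with $B[c]=\Theta[(c,c)]$. Let $K=\ker B$ and $k=\dim K$, and let $Q$ be the orthogonal projection of $\R^n$ onto $K$. For $c\in K$, let $Lc$ be the unique vector in $\cP$ such that
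\begin{equation}\label{defL}
\Theta\big((c,c),(a,b)\big)=(Lc,a-b)\qquad\text{for all }(a,b)\in\cD.
\end{equation}
It exists because the left side vanishes when $a=b$. Finally, let $u_c\in\dom h_s$ satisfy $Qu_c(s)=c$ and $h_s(u_c,y)=0$ for all $y\in\dom h_s$ with $Qy(s)=0$. We define a symmetric operator $F(s)$ on $K$ by
\[
F(s)[c]=h_s[u_c],\qquad F(0)=0.
\]
\end{definition}

Our first result holds for every integrable potential. Put $\eps(s)=s+\int_0^s|V|\,dx$.

\begin{theorem}\label{exact}
There is $\eps_*>0$ such that, whenever $\eps(s)\le\eps_*$, the function $u_c$ exists and is unique, and the following hold. The number $\eps_*$ and the implied constants depend only on $(\cD,\Theta)$.
\begin{enumerate}
\item[(i)] With $s_0=s$, we have $\dim\ker H_{s_0}=\dim\ker F(s_0)$ and
\[
\Mor(H)=-\Mas(\ell,\ell_1;\Gamma_2)+\Mor(B)+\Mor(F(s_0)).
\]
\item[(ii)] On $K$, $\ F(s)=Q\big(\int_0^sV\,dx\big)Q-sL^tL+O(\eps(s)^2)$.
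\item[(iii)] If $\lambda_i(s)$ and $\mu_i(s)$ are the eigenvalues of $H_s$ and $F(s)$ in increasing order, then
\[
\lambda_{\Mor(B)+i}(s)=\big(1+O(\eps(s))\big)\,\mu_i(s)/s,\qquad 1\le i\le k.
\]
\end{enumerate}
\end{theorem}

The error in (iii) is relative, however small $\mu_i(s)$ may be. We will see that $F\in C^N$ near $0$ if $V\in C^{N-1}$ near $0$, so the next definition makes sense for $j\le N$.

\begin{definition}\label{defB}
Let $K_1=K$ and $F_1(s)=F(s)/s$. Given $F_j(s)$ on $K_j$, set
\[
B_j=F_j(0),\qquad K_{j+1}=\ker B_j.
\]
Let $S_j(s)$ be the Schur complement of $F_j(s)$ onto $K_{j+1}$, relative to the orthogonal splitting of $K_j$. Then $S_j(0)=0$, and we set $F_{j+1}(s)=S_j(s)/s$.
\end{definition}

The operator $B_j$ depends only on the boundary conditions and on $V(0),\dots,V^{(j-1)}(0)$. By Theorem \ref{exact}(ii),
\begin{equation}\label{B1}
B_1=QV(0)Q-L^tL.
\end{equation}
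Our main result is the following.

\begin{theorem}\label{main}
Let $1\le N\le\infty$, let $V$ be of class $C^{N-1}$ on some $[0,\delta]$, and let $\kappa$ be the dimension of the intersection of the kernels of the $B_j$, $j\le N$. Define $d(s_0)$ by
\begin{equation}\label{mainformula}
\Mor(H)=-\Mas(\ell,\ell_1;\Gamma_2)+\Mor(B)+\sum_{j=1}^N\Mor(B_j)+d(s_0).
\end{equation}
\begin{enumerate}
\item[(i)] For all small $s_0$, $0\le d(s_0)\le\kappa$. In particular $d(s_0)=0$ if some $B_j$ is invertible on $K_j$.
\item[(ii)] The $k$ eigenvalues in Theorem \ref{exact}(iii) consist of one eigenvalue $\mu s^{j-1}(1+o(1))$ for each nonzero eigenvalue $\mu$ of each $B_j$, counted with multiplicity, and of $\kappa$ eigenvalues that are $o(s^{j-1})$ for every finite $j\le N$.
\item[(iii)] For any integers $0\le\alpha\le\beta\le\kappa$ there is a potential in $C^\infty([0,1])$, with the same derivatives of order less than $N$ at $0$ as $V$, for which
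\[
\liminf_{s_0\to0}d(s_0)=\alpha,\qquad\limsup_{s_0\to0}d(s_0)=\beta.
\]
\end{enumerate}
\end{theorem}

Thus, for every boundary condition, a jet of $V$ determines the contribution of the bottom shelf if and only if $\kappa=0$. Proposition \ref{hankel} gives the sum in \eqref{mainformula} in closed form. When $\kappa>0$, the Principal Maslov Index of a smooth potential need not have a limit as $s_0\to0$. We next identify the classes of potentials in which this cannot happen.

\begin{definition}
By a \emph{differential algebra} we mean a real algebra $\cA$ of germs at $0^+$ of differentiable real functions that contains the constants and is closed under differentiation. It is \emph{non-oscillatory} if each nonzero element has no zeros in some $(0,\delta)$. It is \emph{smooth} if its elements are $C^\infty$ up to $0$. It is \emph{quasi-analytic} if it is smooth and no nonzero element is flat at $0$. A matrix is \emph{over} $\cA$ if the germs of its entries lie in $\cA$.
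\end{definition}

Quasi-analytic algebras, such as that of analytic germs, are non-oscillatory. So is every Hardy field, for instance the field of germs definable in an o-minimal expansion of $\R$.

\begin{theorem}\label{tame}
Let $V\in L^1(0,1)$ be over a differential algebra $\cA$.
\begin{enumerate}
\item[(i)] If $\cA$ is non-oscillatory, then $\Mas(\ell,\ell_1;\Gamma_2)$ and $\Mor(F(s_0))$ are independent of $s_0$ for small $s_0$.
\item[(ii)] If $\cA$ is quasi-analytic, then for small $s_0$, with no non-degeneracy assumption,
\[
\Mor(H)=-\Mas(\ell,\ell_1;\Gamma_2)+\Mor(B)+\sum_{j=1}^\infty\Mor(B_j).
\]
\item[(iii)] Conversely, let $\cA$ be smooth. If the conclusion of \textup{(i)}, respectively \textup{(ii)}, holds for all scalar Neumann problems with potentials over $\cA$, then $\cA$ is non-oscillatory, respectively quasi-analytic.
\item[(iv)] If $V$ is a polynomial of degree at most $m$, and $D=\binom{4n}{2n}$, then
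\[
\sum_{j\ge1}j\,\rank B_j\le(D-1)(1+mD/2).
\]
If $V$ is constant, this sum is at most $3^n-1$.
\end{enumerate}
\end{theorem}

\begin{remark}
Consider separated conditions. If $\Lambda_0c=\Lambda_1c$ for all $c\in K$, then $L=\Lambda_0|_K$, and \eqref{B1} is the matrix in \eqref{HSformula}. This is so when $P_{D_0}=P_{D_1}$. The proof in \cite{HS} uses $\Lambda_0c=\Lambda_1c$ in general, but $c\in K$ only gives $(\Lambda_0-\Lambda_1)c\perp\cC$. Example 2 in Section \ref{s4} shows that \eqref{HSformula} can fail as stated, so the change to \eqref{B1} is needed.
\end{remark}

\begin{remark}
By (iv), the formula in (ii) is a finite computation for polynomial potentials. The linear growth in $m$ is optimal, since the scalar Neumann problem with $V=-x^m$ needs $B_{m+1}$. We have not determined the optimal growth in $n$. Example 3 gives constant potentials that need $n(n+1)/2$ terms, against the upper bound $3^n-1$.
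\end{remark}

Section \ref{s2} recalls the Maslov index and the rectangle argument. The three theorems are proved in Section \ref{s3}, and Section \ref{s4} contains examples.

\section{The Maslov index}\label{s2}

We use the conventions of \cite{HLS,HS}. For Lagrangian subspaces $\ell$ and $\ell_1$ with frames $\binom{X}{Z}$ and $\binom{X_1}{Z_1}$, the matrix
\[
\tilde W=-(X+iZ)(X-iZ)^{-1}(X_1-iZ_1)(X_1+iZ_1)^{-1}
\]
is unitary, and $\dim\ker(\tilde W+I)=\dim(\ell\cap\ell_1)$. The Maslov index of a continuous path $\ell$ is the net number of eigenvalues of $\tilde W$ that enter the arc $\{e^{i\theta}:\pi\le\theta<\pi+\eta\}$, $\eta$ small, through the point $-1$. It is additive under concatenation and invariant under homotopies with fixed endpoints \cite{HLS}. If a smooth path of frames has $X^t\dot Z-Z^t\dot X<0$, then the eigenvalues of $\tilde W$ move strictly clockwise \cite[Lemma 3.11 and the proof of Lemma 3.9]{HS}.

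To include coupled conditions we work in $\R^{4n}$, with the Lagrangian subspaces
\[
\ell(s,\lambda)=\{(\gamma_sy,\nu_sy):-y''+Vy=\lambda y\},\qquad
\ell_1=\{(\xi,\zeta):\xi\in\cD,\ \zeta+\Theta\xi\perp\cD\}.
\]
Their intersection is isomorphic to $\ker(H_s-\lambda)$. The next lemma is the rectangle argument of \cite{HS}; see \cite{HJK} for coupled conditions.

\begin{lemma}\label{box}
For every $s_0\in(0,1)$, $\ \Mor(H)=-\Mas(\ell,\ell_1;\Gamma_2)+\Mor(H_{s_0})$.
\end{lemma}

\begin{proof}
Let $Y(x;\lambda)$ be an $n\times2n$ matrix whose columns are a basis of solutions, with initial data independent of $\lambda$. Take $X=\gamma_sY$ and $Z=\nu_sY$. With a dot denoting $\partial_\lambda$,
\[
X^t\dot Z-Z^t\dot X=\big[Y^t\dot Y'-(Y')^t\dot Y\big]_0^s=-\int_0^sY^tY\,dx<0.
\]
For each $\eta>0$ we have $\sup|y|^2\le\eta\|y'\|^2+C(\eta,s_0)\|y\|^2$ on $H^1(0,s)$, $s_0\le s\le1$. So the forms $h_s$ have a common lower bound, and $\Gamma_4$ has no crossings when $\lambda_\infty$ is large. Along $\Gamma_1$, $\lambda$ increases to $0$, and the index is $-\Mor(H_{s_0})$. Along $\Gamma_3$, $\lambda$ decreases from $0$, and the index is $\Mor(H)$. By the choice of arc, a crossing at $\lambda=0$ counts in neither case. The four indices add up to zero.
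\end{proof}

For separated conditions the same identity holds for the path in $\R^{2n}$ used in \cite{HS}, so the two versions of the Principal Maslov Index agree.

\section{Application to the Schr\"odinger equation}\label{s3}

It remains to compute $\Mor(H_s)$ for small $s$.

\subsection{Reduction to a matrix family}

Let $R,E,G$ be the $n\times n$ matrices determined by
\begin{equation}\label{riccati}
R'=V-R^2,\quad E'=-ER,\quad G'=EE^t,\qquad R(0)=G(0)=0,\quad E(0)=I.
\end{equation}
Put $\omega=\int_0^s|V|\,dx$, and suppose $\eps(s)\le1/2$, so that $s\omega\le1/16$. As long as $|R|\le2\omega$, the equation gives $|R|\le\omega+4s\omega^2\le\frac54\omega$. Hence $R$ exists on $[0,s]$ and is symmetric, $E$ is invertible, and $G(s)>0$. Writing $\hat E=(E(s)-I)/s$ and $\hat G=G(s)/s$, we have
\begin{equation}\label{small}
R(s)=\int_0^sV\,dx+O(s\omega^2),\qquad \hat E=O(\omega),\qquad \hat G=I+O(\omega).
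\end{equation}
Differentiation shows that the solution of $u''=Vu$ with $u(0)=a$ and $u'(0)=p$ satisfies
\begin{equation}\label{solution}
u=E^{-1}(a+Gp),\qquad u'=Ru+E^tp.
\end{equation}
Equivalently,
\begin{equation}\label{Psi}
\binom{u'(s)}{u(0)}=\Psi(s)\binom{u(s)}{u'(0)},\qquad
\Psi=\begin{pmatrix}R&E^t\\E&-G\end{pmatrix}.
\end{equation}
On $\cZ=\cD\times\R^n$, with elements $z=(a,b,p)$, we define the quadratic form
\begin{equation}\label{defM}
M(s)[z]=\Theta[(a,b)]-2(p,a)+\Psi(s)[(b,p)].
\end{equation}
Unlike the Dirichlet-to-Neumann map, $M(s)$ is continuous at $s=0$. The following is a short-interval version of the comparison with the Dirichlet problem in \cite{D,HWY}.

\begin{lemma}\label{pencil}
If $\eps(s)\le1/2$, then $\Mor(H_s)=\Mor(M(s))-n$ and $\dim\ker H_s=\dim\ker M(s)$.
\end{lemma}

\begin{proof}
Let $\cU$ be the space of solutions of $u''=Vu$ with $\gamma_su\in\cD$, and write $z_u=(u(0),u(s),u'(0))$. Integration by parts and \eqref{Psi} give
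\begin{equation}\label{hM}
h_s(u,y)=M(s)\big(z_u,(y(0),y(s),p')\big),\qquad u\in\cU,\ y\in\dom h_s,\ p'\in\R^n.
\end{equation}
Since $G(s)$ is invertible, \eqref{solution} shows that $\gamma_s$ maps $\cU$ isomorphically onto $\cD$. So
\[
\dom h_s=\cU\oplus H^1_0(0,s),\qquad \cZ=\{z_u:u\in\cU\}\oplus\{(0,0,p):p\in\R^n\}.
\]
By \eqref{hM} these sums are orthogonal for $h_s$ and $M(s)$ respectively, and the two forms agree on the first summands. On $H_0^1$ we have $h_s[y]=\int_0^s|y'-Ry|^2dx$, which is positive unless $y=0$. On the vectors $(0,0,p)$ the form $M(s)$ is $-G(s)<0$.
\end{proof}

Set
\[
\iota c=(c,c,Lc)\quad(c\in K),\qquad \cN=\{(0,0,q):q\in\cP^\perp\},\qquad r=\dim\cN.
\]

\begin{lemma}\label{M0}
We have $\ker M(0)=\iota K\oplus\cN$ and $\Mor(M(0))=\Mor(B)+n-r$.
\end{lemma}

\begin{proof}
We have $M(0)[z]=\Theta[(a,b)]+2(p,b-a)$. So $z$ is in the kernel if and only if $a=b=c$ and $\Theta((c,c),(a',b'))=(p,a'-b')$ for all $(a',b')\in\cD$. Taking $a'=b'$ gives $c\in K$, and then the condition reads $p\in Lc+\cP^\perp$.

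For the index we may restrict $M(0)$ to $\cD\times\cP$. Let $\cD'$ be a complement of $\{(c,c):c\in\cC\}$ in $\cD$. The map $(a,b)\mapsto b-a$ is an isomorphism of $\cD'$ onto $\cP$, and $M(0)$ vanishes on $\{0\}\times\cP$. Hence $M(0)$ is non-degenerate on $\cD'\times\cP$, with index $\dim\cP=n-r$. The $M(0)$-orthogonal complement of this subspace in $\cD\times\cP$ consists of vectors $(c,c,p)$, one for each $c\in\cC$. On it the form equals $B[c]$.
\end{proof}

\subsection{Crossings on $\Gamma_1$}

Let
\[
\cY=\{z\in\cZ:Qb=0\},\qquad \cY_0=\{z\in\cY:p\in\cP\}.
\]
Then $\cZ=\iota K\oplus\cY$ and $\cY=\cY_0\oplus\cN$. By Lemma \ref{M0}, $M(0)$ is non-degenerate on $\cY_0$, with index $\Mor(B)+n-r$. In this subsection all constants depend only on $(\cD,\Theta)$.

\begin{lemma}\label{schur}
If $s>0$ and $\eps(s)$ is small, then $M(s)$ is non-degenerate on $\cY$, with index $\Mor(B)+n$. For $c\in K$, let $Z(s)c$ be the unique vector in $\iota c+\cY$ that is $M(s)$-orthogonal to $\cY$. Then
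\[
Z(s)=\mathbf Z(s,R(s),\hat E,\hat G),
\]
where $\mathbf Z$ is a rational map, independent of $V$, which is regular near $(0,0,0,I)$ and equals $\iota$ there.
\end{lemma}

\begin{proof}
For $q\in\cP^\perp$ we have $(q,b-a)=0$, and therefore
\begin{equation}\label{Nrow}
M(s)\big(z,(0,0,q)\big)=s\,(q,\hat Eb-\hat Gp).
\end{equation}
So the block of $M(s)$ between $\cY_0$ and $\cN$ is $O(s)$, and the block on $\cN$ is the compression of $-s\hat G$. The block on $\cY_0$ is within $O(\eps)$ of its value at $0$. The Schur complement onto $\cN$ is thus $-s(I+O(\eps))$, which proves the first claim.

By \eqref{Nrow}, the conditions on $z\in\iota c+\cY$ are
\[
M(s)(z,z')=0\quad(z'\in\cY_0),\qquad (q,\hat Eb-\hat Gp)=0\quad(q\in\cP^\perp).
\]
This is a square linear system whose coefficients are polynomials in $(s,R,\hat E,\hat G)$. At $(0,0,0,I)$ the second set of equations says that $z-\iota c\in\cY_0$, and the first then gives $z=\iota c$. So the system is invertible at that point, and Cramer's rule finishes the proof.
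\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
A function $u_c$ as in Definition \ref{defF} is $h_s$-orthogonal to $H^1_0$, so it lies in $\cU$, and \eqref{hM} gives $z_{u_c}=Z(s)c$. Conversely, $Z(s)c$ is $M(s)$-orthogonal to every $(0,0,p)$, so it is $z_u$ for some $u\in\cU$, and this $u$ has the required properties. Hence $u_c$ exists uniquely, and
\begin{equation}\label{FZ}
F(s)[c]=M(s)[Z(s)c].
\end{equation}
The splitting $\cZ=\cY\oplus Z(s)K$ is $M(s)$-orthogonal. Lemmas \ref{pencil} and \ref{schur} give
\begin{equation}\label{shelf}
\Mor(H_s)=\Mor(B)+\Mor(F(s)),\qquad\dim\ker H_s=\dim\ker F(s).
\end{equation}
With Lemma \ref{box}, this proves (i).

By \eqref{small} and Lemma \ref{schur}, $Z(s)=\iota+O(\eps)$ and $M(s)-M(0)=O(\eps)$. Since $Z(s)c-\iota c\in\cY$ and $\iota c\in\ker M(0)$,
\begin{align*}
F(s)[c]&=\big(M(s)-M(0)\big)(Z(s)c,\iota c)\\
&=R(s)[c]+2s(Lc,\hat Ec)-s\hat G[Lc]+O(\eps^2)|c|^2.
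\end{align*}
Now (ii) follows from \eqref{small}. We also note from \eqref{solution} that $u_c(x)=c+O(\eps)|c|$ uniformly on $[0,s]$.

For (iii), choose a constant $C$ with $|F(s)|\le C\eps/2$, and let $|\lambda|\le C\eps/s$. Replacing $V$ by $V-\lambda$ increases $\eps$ by a factor of at most $1+C$. After decreasing $\eps_*$, everything above applies to $V-\lambda$. Denote the resulting objects by $u_{c,\lambda}$ and $F_\lambda$. As $Q(u_c-u_{c,\lambda})(s)=0$, we have
\[
F(s)[c]=h_s(u_c,u_{c,\lambda}),\qquad
F_\lambda[c]=h_s(u_{c,\lambda},u_c)-\lambda\int_0^s(u_{c,\lambda},u_c)\,dx.
\]
Thus $F_\lambda[c]-F(s)[c]=-\lambda s(1+O(\eps))|c|^2$. By the min-max principle, the $i$th eigenvalue of $F_\lambda$ is $\mu_i(s)-\lambda s(1+O(\eps))$. It is continuous in $\lambda$ and has opposite signs at $\lambda=\pm C\eps/s$, so it vanishes at some $\lambda$ in between. Applying \eqref{shelf} to $V-\lambda$ shows that this $\lambda$ is $\lambda_{\Mor(B)+i}(s)$.
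\end{proof}

We will also need the derivative of $F$. Write $Z=(Z_a,Z_b,Z_p)$ and $P=RZ_b+E^tZ_p$. By \eqref{riccati},
\[
M'(s)[z]=V(s)[b]-|Rb+E^tp|^2.
\]
For $s>0$ the map $Z$ is locally absolutely continuous and $Z'(s)c\in\cY$, so the terms containing $Z'$ drop out when \eqref{FZ} is differentiated. Hence, almost everywhere,
\begin{equation}\label{hadamard}
F'=Z_b^tVZ_b-P^tP,\qquad\text{while}\quad QZ_b=I_K.
\end{equation}
The right side of the first equation is integrable up to $0$, and $F(0^+)=0$.

\subsection{Asymptotic expansions as $s\to0$}

Recall that dividing by $s$ a $C^{j+1}$ function that vanishes at $0$ gives a $C^j$ function. It follows from \eqref{riccati}, Lemma \ref{schur} and \eqref{FZ} that
\begin{equation}\label{regularity}
R\in C^j\ \Longrightarrow\ E,G\in C^{j+1}\ \Longrightarrow\ \hat E,\hat G,Z,F\in C^j,
\end{equation}
and the $j$-jet of $R$ at $0$ determines that of $F$. If $V\in C^{N-1}$, then $R\in C^N$. So $F_j\in C^{N-j}$ for $j\le N$, and $B_j$ depends only on the $(j-1)$-jet of $V$, as claimed in the introduction.

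\begin{proof}[Proof of Theorem \ref{main}\textup{(i)} and \textup{(ii)}]
Let $N$ be finite, and let $A_j(s)$ be the block of $F_j(s)$ on $K_j\ominus K_{j+1}$. Then $A_j(0)$ is the invertible part of $B_j$. The off-diagonal blocks of $F_j$ vanish at $0$, so the congruence that removes them tends to the identity. After $N$ steps we obtain
\begin{equation}\label{normalF}
F(s)=T(s)^t\diag\big(sA_1(s),\dots,s^NA_N(s),\,s^NS_N(s)\big)T(s).
\end{equation}
Here $T$ and $S_N$ are continuous, and smooth if $V$ is. Moreover $T(0)=I$, $S_N(0)=0$, and $S_N$ has size $\kappa$. By Theorem \ref{exact}(i), $d(s_0)=\Mor(S_N(s_0))$ for small $s_0$, which proves (i). By Ostrowski's theorem \cite[Theorem 4.5.9]{HJ}, the ordered eigenvalues of $F(s)$ are $1+o(1)$ times those of the block diagonal matrix. So (ii) follows from Theorem \ref{exact}(iii).

If $N=\infty$, apply this with a finite $N$ beyond which the spaces $K_{j+1}$ no longer decrease. Then $B_j=0$ and $S_N=s^{j-N}F_j$ for all $j>N$, so $S_N$ is flat at $0$.
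\end{proof}

For smooth $V$ and finite $N\ge1$ there is a similar normal form for $M$. We split $\cZ=\cY\oplus Z(s)K$, take the Schur complement in $\cY$ as in Lemma \ref{schur}, and use \eqref{normalF}. Apart from $s^NS_N$, each resulting block has the form $s^jA(s)$ with $A$ smooth and $A(0)$ invertible. Such a block is smoothly congruent to $s^jA(0)$, because $A(s)=U^tA(0)U$ for $U=(A(0)^{-1}A(s))^{1/2}$, the root being defined by the binomial series. Therefore
\begin{equation}\label{normalM}
M(s)=U(s)^t\diag\big(\sigma_1s^{j_1},\dots,\sigma_\varrho s^{j_\varrho},\,s^NS_N(s)\big)U(s),
\end{equation}
where $U$ is smooth and invertible near $0$, $\sigma_i=\pm1$, $0\le j_i\le N$, and
\begin{equation}\label{counts}
\#\{i:\sigma_i=-1\}=n+\Mor(B)+\sum_{j=1}^N\Mor(B_j),\qquad
\sum_ij_i=r+\sum_{j=1}^Nj\,\rank B_j.
\end{equation}

The Taylor coefficients $M_j$ of $M$ are easy to generate. If $V_j$ are those of $V$, then \eqref{riccati} gives
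\[
\Psi_0=\begin{pmatrix}0&I\\I&0\end{pmatrix},\qquad
(j+1)\Psi_{j+1}=\begin{pmatrix}V_j&0\\0&0\end{pmatrix}-\sum_{i=0}^j\Psi_i\begin{pmatrix}I&0\\0&0\end{pmatrix}\Psi_{j-i},
\]
and $M_j[z]=\Psi_j[(b,p)]$ for $j\ge1$. Put $M_j=0$ for $j<0$, and let $\bM_N=(M_{N-i-l})_{i,l=0}^N$ be the block Hankel matrix.

\begin{proposition}\label{hankel}
In Theorem \ref{main} with $N<\infty$,
\begin{gather*}
\Mor(B)+\sum_{j=1}^N\Mor(B_j)=\Mor(\bM_N)-\Mor(-\bM_{N-1})-n,\\
\kappa=\dim\ker\bM_N-\dim\ker\bM_{N-1}.
\end{gather*}
\end{proposition}

\begin{proof}
Both sides depend only on the $(N-1)$-jet of $V$, so we may take $V$ smooth. The form $\bM_N$ is the coefficient of $s^N$ in $M(s)[z_0+z_1s+\dots+z_Ns^N]$. Multiplication by $U(s)$ is invertible modulo $s^{N+1}$, so we may replace $M$ by the block diagonal matrix in \eqref{normalM}, both for $\bM_N$ and for $\bM_{N-1}$.

An entry $\sigma s^j$ contributes to $\bM_N$ a zero block of size $j$, together with $\sigma$ times the anti-diagonal unit matrix of size $l=N-j+1$. It contributes the same to $\bM_{N-1}$, with $l-1$ in place of $l$. The anti-diagonal unit matrix of size $l$ has $\lceil l/2\rceil$ positive and $\lfloor l/2\rfloor$ negative eigenvalues. So this entry adds $1$ to $\Mor(\bM_N)-\Mor(-\bM_{N-1})$ if $\sigma=-1$, and adds $0$ otherwise. It adds $0$ to the difference of the nullities. The block $s^NS_N=O(s^{N+1})$ contributes only zero blocks, of sizes $(N+1)\kappa$ and $N\kappa$. Now use \eqref{counts}.
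\end{proof}

\subsection{Prescribing the bottom shelf}

We next show that $F$ is subject to no constraint, whatever the boundary conditions. A result in the same spirit, for conjugate points of semi-Riemannian geodesics, is due to Piccione and Tausk \cite{PT}.

\begin{proposition}\label{realize}
Let $V\in L^1(0,1)$, and let $F_*$ be an absolutely continuous family of symmetric operators on $K$ with $F_*(0)=0$. There is an integrable symmetric $W=QWQ$ such that the family associated with $V+W$ by Definition \ref{defF} equals $F_*$ near $0$. If $V$ and $F_*$ are smooth, $W$ can be taken smooth. If in addition $F_*-F=O(s^{m+1})$, then $W=O(x^m)$.
\end{proposition}

\begin{proof}
Let $\mathcal B$ be the set of continuous symmetric $R$ on $[0,\delta]$ with $R(0)=0$ and $\sup|R|\le\eta$. For $R\in\mathcal B$, define $E$ and $G$ by the last two equations in \eqref{riccati}. Fix $\eta$ so small that, for small $\delta$, the point $(s,R,\hat E,\hat G)$ stays in a compact convex set on which $\mathbf Z$ is regular. Define $Z$ and $P$ from these data as before, and set
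\[
W[R]=F_*'-Z_b^tVZ_b+P^tP,
\]
extended by zero on $K^\perp$.

Let $R,\tilde R\in\mathcal B$ and $\Delta(s)=\sup_{[0,s]}|R-\tilde R|$. By Gronwall's inequality, the corresponding matrices $E(s)$ and $G(s)$ differ by $O(s\Delta(s))$. So $\hat E$, $\hat G$, $Z$ and $P$ differ by $O(\Delta(s))$. With $C$ independent of $\delta$,
\begin{equation}\label{lip}
|W[R]|\le|F_*'|+C(1+|V|),\qquad |W[R]-W[\tilde R]|\le C(1+|V|)\Delta.
\end{equation}
For small $\delta$, the map
\[
R\mapsto\int_0^s\big(V+W[R]-R^2\big)\,dx
\]
is therefore a contraction of $\mathcal B$ into itself. Its fixed point $R$ solves \eqref{riccati} for the potential $V+W$, where $W=W[R]$. Since $QZ_b=I_K$, we have $Z_b^tWZ_b=W|_K$. By \eqref{hadamard}, the family associated with $V+W$ has derivative $F_*'$, and hence equals $F_*$.

Suppose $V$ and $F_*$ are smooth. If $R\in C^j$, then $W\in C^j$ by \eqref{regularity}, and so $R\in C^{j+1}$. Thus $W$ is smooth on $[0,\delta]$, and we extend it with a cutoff. Finally, let $\tilde R$ solve \eqref{riccati} for $V$ itself. Then $W[\tilde R]=F_*'-F'$ by \eqref{hadamard}. If $F_*-F=O(s^{m+1})$, then \eqref{lip} gives
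\[
|W(s)|\le C(s^m+\Delta(s)),\qquad \Delta(s)\le C\int_0^s(x^m+\Delta(x))\,dx.
\]
Gronwall's inequality yields $\Delta=O(s^{m+1})$, and so $W=O(x^m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(iii)}]
We may assume $V\in C^\infty([0,1])$, since only its jet matters. In \eqref{normalF}, replace the block $s^NS_N(s)$ by
\[
e^{-1/s}\diag\big(-I_\alpha,\ \sin(1/s)I_{\beta-\alpha},\ I_{\kappa-\beta}\big),
\]
and call the result $F_*$. Then $F_*$ is smooth and $F_*-F=O(s^{N+1})$. If $N=\infty$, we use \eqref{normalF} with a finite index beyond which the spaces $K_{j+1}$ no longer decrease, and then $F_*-F$ is flat. Proposition \ref{realize} gives a smooth potential $V+W$ with the required jet, and hence with the same $B_j$ for $j\le N$. For this potential and small $s_0$, $d(s_0)$ equals $\beta$ when $\sin(1/s_0)<0$ and equals $\alpha$ otherwise.
\end{proof}

\subsection{Non-oscillation in $s$}

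Theorem \ref{tame} rests on a lemma about linear systems. Its proof combines P\'olya's Wronskian criterion \cite{P} with the observation that an osculating flag converges. See \cite{NY} for related geometric forms of Rolle's theorem, and \cite[Section 7.4]{ADH} for a much deeper theory of linear equations over Hardy fields, which we do not need. The last assertion is a multiplicity estimate of classical type; compare \cite{BB}.

\begin{lemma}\label{nonosc}
Let $\bA$ be a $D\times D$ matrix over a non-oscillatory algebra $\cA$, integrable near $0$. Let $y'=\bA y$, and let $f=\xi y$ with $\xi$ a constant row vector. Then either $f=0$ near $0$, or $f$ has no zeros in some $(0,\delta)$. In the second case, if $\cA$ is quasi-analytic, $f$ vanishes to finite order at $0$. If $\bA$ is a polynomial of degree at most $m$, this order is at most $(D-1)(1+mD/2)$.
\end{lemma}

\begin{proof}
For $g,h\in\cA$, each of $g^2-h^2$ and $g'h-gh'$ has a constant sign, possibly zero, near $0$. Hence a nonzero vector $w$ over $\cA$ has a coordinate $e$ of largest modulus near $0$, and the coordinates of $w/e$ are bounded and monotone. So $w/e$ has a nonzero limit at $0$.

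Assume $\xi\ne0$. Let $Y$ be the fundamental matrix with $Y(0)=I$, and set $f_v=\xi Yv$ for $v\in\R^D$, so that $f$ is one of the $f_v$. Define row vectors over $\cA$ by $\xi_0=\xi$ and $\xi_{j+1}=\xi_j'+\xi_j\bA$. Then $f_v^{(j)}=\xi_jYv$. Let $w_j=\xi_0\wedge\dots\wedge\xi_{j-1}$, and let $\rho\le D$ be the largest index with $w_\rho\ne0$. On some $(0,\delta)$ the vector $w_\rho$ has no zeros and $w_{\rho+1}=0$. There $\xi_\rho$ is a combination of $\xi_0,\dots,\xi_{\rho-1}$ with continuous coefficients, so all the $f_v$ solve one homogeneous linear equation of order $\rho$.

For $j\le\rho$, let $e_j$ be a largest coordinate of $w_j$, and let $w_j^0=\lim w_j/e_j\ne0$. Since $Y(s)\to I$, the Wronskians satisfy
\[
\operatorname{Wr}(f_{v_1},\dots,f_{v_j})/e_j=\langle w_j/e_j,\,Yv_1\wedge\dots\wedge Yv_j\rangle\longrightarrow\langle w_j^0,\,v_1\wedge\dots\wedge v_j\rangle.
\]
Each limit is a nonzero polynomial in $v_1,\dots,v_\rho$, so we can choose these vectors to make all $\rho$ limits nonzero. Then $f_{v_1},\dots,f_{v_\rho}$ is a fundamental system, and after decreasing $\delta$ none of its $\rho$ initial Wronskians vanishes on $(0,\delta)$. By P\'olya's theorem, a nontrivial solution of an equation with such a fundamental system has at most $\rho-1$ zeros in $(0,\delta)$. This proves the first assertion.

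Now let $\cA$ be quasi-analytic and $f\ne0$. Complete $f$ to a fundamental system of functions $f_v$, which are smooth up to $0$. Its Wronskian is asymptotic to a nonzero multiple of $e_\rho$, and it vanishes at $0$ to order at least $\ord f-(\rho-1)$. Hence
\[
\ord f\le\rho-1+\ord e_\rho<\infty.
\]
In the polynomial case $\deg\xi_j\le jm$, so $\ord e_\rho\le m\rho(\rho-1)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tame}]
The vectors $(u(0),u'(0),u(s),u'(s))$ with $u''=Vu$ form a $2n$-dimensional subspace of $\R^{4n}$. It has a frame that solves the linear system with coefficient matrix
\[
\diag\Big(0_{2n},\begin{pmatrix}0&I\\V&0\end{pmatrix}\Big).
\]
The vector $y(s)\in\bigwedge^{2n}\R^{4n}\cong\R^D$ of maximal minors of this frame solves the induced system $y'=\bA y$. The entries of $\bA$ are affine functions of those of $V$.

By \eqref{Psi}, the subspace is the graph of $\Psi(s)$. So every minor of $\Psi(s)$, including the empty minor $1$, is up to sign a coordinate of $y(s)$ divided by one fixed coordinate $y_*(s)$, and $y_*(0)\ne0$. By \eqref{defM}, $M=C_0+C_1^t\Psi C_1$ with constant matrices $C_0,C_1$. The Laplace and Cauchy--Binet expansions now show that
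\begin{equation}\label{minors}
\text{every minor of $M(s)$ has the form $\xi y(s)/y_*(s)$, with $\xi$ constant.}
\end{equation}

(i) By Lemma \ref{nonosc} and \eqref{minors}, the rank of $M(s)$ is constant on some $(0,\delta)$. A continuous symmetric family of constant rank on an interval has constant Morse index. The claim follows from Lemmas \ref{box} and \ref{pencil} and \eqref{shelf}.

(ii) Take $N$ so large that $B_j=0$ for $j>N$. Then $S_N$ is flat, so by \eqref{normalM} all minors of $M$ of size $\varrho+1$ are flat. By Lemma \ref{nonosc} and \eqref{minors} they vanish near $0$. Hence $\rank M(s)\le\varrho$, which forces $S_N(s)=0$ for small $s$. Thus $d(s_0)=0$.

(iv) As $S_N=0$, \eqref{normalM} shows that the minors of $M$ of size $\varrho$ all vanish at $0$ to order at least $\sum_ij_i$, and that one of them is not identically zero. The first bound follows from \eqref{counts}, \eqref{minors} and Lemma \ref{nonosc}.

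If $V$ is constant, with eigenvalues $k_1^2,\dots,k_n^2$, let
\[
\chi(t)=\prod_{\tau\in\{-1,0,1\}^n}(t-\tau_1k_1-\dots-\tau_nk_n).
\]
When $V$ is invertible, $\bA$ is diagonalizable over $\mathbb C$ and its eigenvalues are roots of $\chi$. So $\chi(\bA)=0$, and by continuity this holds for every constant $V$. Each $\xi y$ therefore solves an equation of order $3^n$ with constant coefficients. Unless it is identically zero, it vanishes to order at most $3^n-1$.

(iii) Let $f\in\cA$ with $f(0)=0$, and consider the scalar Neumann problems with $V=\pm f'+f^2$. Here $K=\R$ and $F=R=\pm f$, so $\Mor(H_s)$ is $1$ if $\pm f(s)<0$ and $0$ otherwise. If the conclusion of (i) holds for both signs, then $f$ is positive, negative or zero throughout some $(0,\delta)$. Elements with $f(0)\ne0$ have no zeros near $0$ in any case, so $\cA$ is non-oscillatory. If $f$ is flat, then all $B_j$ vanish, and the conclusion of (ii) for both signs forces $f=0$ near $0$.
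\end{proof}

\section{Applications}\label{s4}

We close with four examples, all of which can be worked by hand.

\medskip
\noindent{\bf Example 1 (Robin Case: The Next Term).}
Take $y'(0)=\Lambda_0y(0)$ and $y'(1)=\Lambda_1y(1)$, so that $\cC=\R^n$ and $B=\Lambda_0-\Lambda_1$. The function $u_c$ satisfies the left boundary condition, so $u_c'=R_0u_c$, where
\[
R_0'=V-R_0^2,\qquad R_0(0)=\Lambda_0.
\]
Thus $h_s(u_c,y)=((R_0(s)-\Lambda_1)u_c(s),y(s))$, and $F(s)$ is the Schur complement of $R_0(s)-\Lambda_1$ onto $K$. Let $V\in C^1$ and $\Omega=V(0)-\Lambda_0^2$. Let $B^+$ be the inverse of $B$ on $K^\perp$, extended by zero, and let $Q_2$ be the orthogonal projection onto $K_2$. Expanding $R_0$ to second order gives $B_1=Q\Omega Q$ and
\[
B_2=Q_2\Big(\tfrac12\big(V'(0)-\Lambda_0\Omega-\Omega\Lambda_0\big)-\Omega B^+\Omega\Big)Q_2.
\]
This is the first of the terms anticipated in \cite[Remark 1.6]{HS}.

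\medskip
\noindent{\bf Example 2 (Mixed Case: The Role of $L$).}
Let $n=2$ and $V=\frac12I$, with
\[
y_1'(0)=y_2(0)=0,\qquad y_1'(1)=y_2(1),\qquad y_2'(1)=y_1(1).
\]
Here $\Lambda_0=0$, $\Lambda_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, $\cC=K=\R\,(1,0)^t$ and $B=0$. The last matrix in \eqref{HSformula} is $\frac12$, which is invertible. At $\lambda=0$, the solutions satisfying the left conditions are $(a\cosh\theta x,\,b\sinh\theta x)$ with $\theta^2=\frac12$. The right conditions at any $s>0$ require $b=a\theta$ and $a=b\theta$, so $a=b=0$. There are no crossings on $\Gamma_2$, and \eqref{HSformula} would give $\Mor(H)=0$.

However, $(\cosh x,\sinh x)$ is an eigenfunction with eigenvalue $-\frac12$. From \eqref{defL} we find $L(1,0)^t=(0,1)^t$, so $B_1=\frac12-1=-\frac12$. Theorem \ref{main} gives $\Mor(H)=1$.

\medskip
\noindent{\bf Example 3 (Constant Potentials: Many Terms).}
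Let $J=n(n+1)/2$, $k_i=2^i$, $\mathbf k=\diag(k_1,\dots,k_n)$ and $V=\mathbf k^2$. Put $v(x)=(e^{k_1x},\dots,e^{k_nx})^t$. The $J$ numbers $k_i+k_l$, $i\le l$, are distinct and nonzero. By Vandermonde's determinant there is a symmetric matrix $A_*$ such that $1-A_*[v(s)]$ vanishes at $0$ to order exactly $J$. For small $t\ne0$, the quantities
\[
\varphi(x)=t+\sum_{i=1}^n\frac{e^{2k_ix}}{2k_i},\qquad A=(2\mathbf k)^{-1}+tA_*
\]
are positive. Since $\varphi'=|v|^2$, the matrix $R_0=-\mathbf k+vv^t/\varphi$ solves $R_0'=V-R_0^2$. In Example 1, take $\Lambda_0=R_0(0)$ and $\Lambda_1=-\mathbf k+A^{-1}$. Then $A^{1/2}(R_0(s)-\Lambda_1)A^{1/2}$ has the eigenvalue $-1$ with multiplicity $n-1$, and its remaining eigenvalue is
\[
A[v(s)]/\varphi(s)-1=-t\,\big(1-A_*[v(s)]\big)/\varphi(s).
\]
So $k=1$, $\Mor(B)=n-1$ and $B_1=\dots=B_{J-1}=0$, while $B_J$ is nonzero and changes sign with $t$. The contribution of the bottom shelf is decided by $B_J$.

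\medskip
\noindent{\bf Example 4 (Singular Case).}
Let $V(x)=x^{-1/2}A_0+A_1+e^{-1/x}A_2$ with constant symmetric matrices $A_i$, and take any boundary conditions. The entries of $V$ lie in a Hardy field, so Theorem \ref{tame}(i) shows that the Principal Maslov Index is independent of small $s_0$, for every choice of the $A_i$. Theorem \ref{exact}(ii) gives $F(s)=2s^{1/2}QA_0Q+O(s)$. If $QA_0Q$ is invertible on $K$, it follows that for small $s_0$
\[
\Mor(H)=-\Mas(\ell,\ell_1;\Gamma_2)+\Mor(B)+\Mor(QA_0Q).
\]

\begin{thebibliography}{99}

\bibitem{ADH} M.~Aschenbrenner, L.~van den Dries and J.~van der Hoeven, \emph{Maximal Hardy fields}, arXiv:2304.10846.

\bibitem{BJP} M.~Beck, J.~Jaquette and H.~Pieper, \emph{The Maslov index, degenerate crossings and the stability of pulse solutions to the Swift--Hohenberg equation}, arXiv:2403.04003.

\bibitem{BC} G.~Berkolaiko and Y.~Colin de Verdi\`ere, \emph{Exotic eigenvalues of shrinking metric graphs}, arXiv:2306.00631.

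\bibitem{BCLS} G.~Berkolaiko, G.~Cox, Y.~Latushkin and S.~Sukhtaiev, \emph{The Duistermaat index and eigenvalue interlacing for self-adjoint extensions of a symmetric operator}, arXiv:2311.06701.

\bibitem{BK} G.~Berkolaiko and P.~Kuchment, \emph{Introduction to Quantum Graphs}, Amer. Math. Soc., 2013.

\bibitem{BB} D.~Bertrand and F.~Beukers, \emph{\'Equations diff\'erentielles lin\'eaires et majorations de multiplicit\'es}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985), 181--192.

\bibitem{CJLS} G.~Cox, C.~K.~R.~T.~Jones, Y.~Latushkin and A.~Sukhtayev, \emph{The Morse and Maslov indices for multidimensional Schr\"odinger operators with matrix-valued potentials}, Trans. Amer. Math. Soc. \textbf{368} (2016).

\bibitem{CM} M.~Curran and R.~Marangell, \emph{Detecting eigenvalues in a fourth-order nonlinear Schr\"odinger equation with a non-regular Maslov box}, arXiv:2411.16903.

\bibitem{DJ} J.~Deng and C.~Jones, \emph{Multi-dimensional Morse index theorems and a symplectic view of elliptic boundary value problems}, Trans. Amer. Math. Soc. \textbf{363} (2011).

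\bibitem{D} J.~J.~Duistermaat, \emph{On the Morse index in variational calculus}, Adv. Math. \textbf{21} (1976), 173--195.

\bibitem{GPP} R.~Giamb\`o, P.~Piccione and A.~Portaluri, \emph{On the Maslov index of symplectic paths that are not transversal to the Maslov cycle. Semi-Riemannian index theorems in the degenerate case}, arXiv:math/0306187.

\bibitem{HJ} R.~A.~Horn and C.~R.~Johnson, \emph{Matrix Analysis}, 2nd ed., Cambridge Univ. Press, 2013.

\bibitem{HJK} P.~Howard, S.~Jung and B.~Kwon, \emph{The Maslov index and spectral counts for linear Hamiltonian systems on $[0,1]$}, J. Dynam. Differential Equations \textbf{30} (2018).

\bibitem{HLS} P.~Howard, Y.~Latushkin and A.~Sukhtayev, \emph{The Maslov index for Lagrangian pairs on $\R^{2n}$}, arXiv:1608.00632.

\bibitem{HS} P.~Howard and A.~Sukhtayev, \emph{The Maslov and Morse indices for Schr\"odinger operators on $[0,1]$}, J. Differential Equations \textbf{260} (2016); arXiv:1603.02648.

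\bibitem{HWY} X.~Hu, L.~Wu and R.~Yang, \emph{Morse index theorem of Lagrangian systems and stability of brake orbit}, arXiv:1805.02018.

\bibitem{NY} D.~Novikov and S.~Yakovenko, \emph{Rolle models in the real and complex world}, arXiv:2302.03513.

\bibitem{PT} P.~Piccione and D.~V.~Tausk, \emph{On the distribution of conjugate points along semi-Riemannian geodesics}, arXiv:math/0011038.

\bibitem{P} G.~P\'olya, \emph{On the mean-value theorem corresponding to a given linear homogeneous differential equation}, Trans. Amer. Math. Soc. \textbf{24} (1922), 312--324.

\end{thebibliography}

\end{document}
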